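\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[1]{|#1\rangle\langle #1|}

\begin{document}
\begin{frontmatter}

\title{Pion Yields Certify Quantum Entanglement in Charged-Current Weak Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that neutral pion production by antineutrinos on carbon requires entanglement between the pion and the remaining hadrons, and we determine the least amount required. It is $2$ ebits per $\pi^0$ plus $1.159$ ebits per $\pi^+$, and it is zero for coherent scattering. The derivation uses only isospin, includes all strong final state interactions, and holds for mixed states. We find the exact amount of isospin violation that the $\pi^0$ test tolerates. We also prove that a thermal component of the pion state forces entanglement, with an optimal bound at every multiplicity, and that neutrino--proton scattering bounds the entanglement between the probed and unprobed parts of the proton. Published MINER$\nu$A results indicate a lower bound of $0.47\pm0.08$ ebit per incoherent single-pion event.
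\end{abstract}

\end{frontmatter}

\section{Introduction}

Entanglement now enters many parts of particle and nuclear physics. It has been used to relate parton distributions to hadron multiplicities~\cite{KL}, to describe jet fragmentation~\cite{Datta}, and to characterize partonic wave functions~\cite{partons}. Isospin entanglement has been computed for exclusive processes with pions~\cite{BFV,pions}. Recent reviews are given in~\cite{reviews}.

One proposal attributes the exponential, or thermal, part of hadron momentum spectra to entanglement between the probed and unprobed regions of a nucleon~\cite{BK}. Iskander, Pan, Tyler, Weber and Baker~\cite{source} examined it in weak interactions. They fitted antineutrino data on hydrocarbon with an exponential plus a power law. The power-law share was $R=0.13\pm0.03$ in $\pi^0$ production and $R=1.00\pm0.05$ in coherent $\pi^-$ production, which they took as evidence of entanglement in the first reaction only. Such fits give no amount of entanglement and do not exclude a classically correlated source. Their interpretation has been disputed~\cite{Trainor}.

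A separate line of work shows that non-Abelian symmetry can force mixed states to be entangled. The entanglement of maximally mixed $SU(2)$ singlets was found in~\cite{LT,Li,MMIS}, and Ref.~\cite{MMIS} also treats the maximally mixed state of nonzero spin. Thermal singlets were studied in~\cite{Zeng,MAG}. Ref.~\cite{MAG} bounds the distillable entanglement of any singlet by the mean of $\log(2a+1)$, where $a$ is the spin of one part. We use the measurement protocol of these papers. However, a charged current acting on carbon does not produce a singlet. The isospin of the pions then fails to determine that of the unobserved remnant, and separable states become possible.

In this Letter we show that the pion charges supply the missing information. This gives the exact minimum of the entanglement in terms of measured yields, and it turns the distinction drawn in~\cite{source} between the two reactions into a quantitative consequence of isospin. We then treat isospin violation, the hydrogen in the target, the thermal component, and the probed region of the initial nucleon. To our knowledge these bounds are new.

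\section{Background and Phenomenology}

Consider the strangeness-conserving reaction
\begin{equation}
\bar\nu_\mu+\text{target}\to\mu^++\pi+X .
\end{equation}
Let $A$ consist of the outgoing pion modes, of all three charges, with momenta in a chosen set. Let $B$ contain all other hadrons, including the nuclear remnant. After averaging over the beam and the muon, the state $\rho$ of $AB$ is mixed. The entropy $S(\rho_A)$ can then be large even when there is no entanglement.

We therefore use the distillable entanglement $E_D$. This is the number of Bell pairs (ebits) per event that can be extracted from many events by local operations and classical communication. It vanishes for separable states, and $E_D\le E_F\le S(\rho_A)$, where $E_F$ is the entanglement of formation~\cite{Bennett}. Every lower bound below thus applies to $E_F$ and $S(\rho_A)$ as well. Logarithms are to base 2, $H$ is the Shannon entropy, and $h(t)=H(t,1-t)$.

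Three standard facts are needed. First, if local measurements give $\rho_i$ with probability $w_i$, then $E_D(\rho)\ge\sum_iw_iE_D(\rho_i)$. Second, a pure state with Schmidt probabilities $q$ has $E_D=H(q)$~\cite{Bennett}. Third, a state supported on the span of vectors $\ket{m}_A\ket{m}_B$, with both families orthonormal, has~\cite{hashing}
\begin{equation}
E_D=C(\rho)\equiv S(\Delta\rho)-S(\rho)=S(\rho\|\Delta\rho).
\label{eq:C}
\end{equation}
Here $\Delta$ deletes the off-diagonal elements. The relative entropy form shows that $C$ is convex, and extends it homogeneously to unnormalized states.

We orient the isospin axis so that the current raises the third component $m$. For antineutrinos, $\pi^-,\pi^0,\pi^+$ then have $m=1,0,-1$, and the neutron has $m=1/2$. Both the vector and the axial current are top components of isovectors, so they commute with the raising operator $I^+$. Suppose that the target has isospin $T$ and $m=T$. This holds for deuterium, $^{12}$C and $^{16}$O ($T=0$), for the neutron ($T=1/2$) and for $^{40}$Ar ($T=2$). To first order in the weak interaction the final state then obeys
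\begin{equation}
I^+\rho=0,\qquad I_3\,\rho=J\rho,\qquad J=T+1 .
\label{eq:hw}
\end{equation}
Strong rescattering, charge exchange and pion absorption preserve Eq.~(\ref{eq:hw}). So do cuts on the leptons and isospin-invariant cuts on the hadrons, such as a cut on the total number of pions. We call a bound optimal if it is attained by a state with the stated symmetry and the stated data.

Write $\mathcal H_A=\bigoplus_aV_a\otimes M_a$ and $\mathcal H_B=\bigoplus_bV_b\otimes M'_b$. The factor $V_a$ is the multiplet of isospin $a$, and the spaces $M$, $M'$ carry all other labels. The product $V_a\otimes V_b$ contains at most one state $\psi_{ab}$ satisfying Eq.~(\ref{eq:hw}). With $n=a+b-J$ it has the form $\sum_{k=0}^nc_k\ket{a,a-k}\ket{b,b-n+k}$, and $I^+\psi_{ab}=0$ reads
\[
c_{k+1}\sqrt{(k+1)(2a-k)}=-c_k\sqrt{(n-k)(2b-n+k+1)} .
\]
Its Schmidt probabilities are therefore
\begin{equation}
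|c_k|^2=\binom{2a-k}{n-k}\binom{2b-n+k}{k}\Big/\binom{2J+n+1}{n}.
\label{eq:CG}
\end{equation}
Their entropy $s_J(a,b)$ vanishes exactly when $n=0$.

As in~\cite{LT,MMIS,MAG}, let the two sides measure $a$ and $b$. An outcome has some probability $w_{ab}$ and leaves a state $\op{\psi_{ab}}\otimes\xi_{ab}$, with $\xi_{ab}$ acting on $M_a\otimes M'_b$. Discarding $\xi_{ab}$ gives
\begin{equation}
E_D(\rho)\ge\mathcal E\equiv\sum_{a,b}w_{ab}\,s_J(a,b).
\label{eq:E}
\end{equation}
Charge superselection does not reduce this rate. Entanglement concentration projects onto strings with a fixed number of each value of $k$, and these strings all have the same local charge.

To test optimality we replace each $\xi_{ab}$ by the product of its marginals,
\begin{equation}
\rho_*=\sum_{a,b}w_{ab}\op{\psi_{ab}}\otimes\xi^A_{ab}\otimes\xi^B_{ab}.
\label{eq:star}
\end{equation}
This decomposition shows that $E_F(\rho_*)\le\mathcal E$, so $E_D(\rho_*)=E_F(\rho_*)=\mathcal E$. The weights $w_{ab}$ involve the isospin of the remnant, which is not observed. The task is to express $\mathcal E$ through the pions alone.

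\section{Results and Analysis}

\emph{Pion production.} Let $f_-,f_0,f_+$ be the probabilities that $A$ contains exactly one pion and that this pion has the indicated charge. Our first result is that, on carbon or any other isoscalar target,
\begin{equation}
E_D\ge2f_0+\kappa f_+,\qquad
\kappa=\tfrac53\log10-\tfrac32\log3-2=1.159\ldots
\label{eq:main}
\end{equation}
For a single-pion sample, with $A$ containing all pion modes, the right side is the exact minimum of both $E_D$ and $E_F$. This remains so even if the full density matrix of the pion is known.

We derive it for any $J\ge1$. One pion has $a=1$, so $b$ takes three values. By Eq.~(\ref{eq:CG}) the conditional probabilities of $(\pi^-,\pi^0,\pi^+)$ are
\begin{equation}
\begin{aligned}
b=J-1:&\quad(1,\,0,\,0),\\
b=J:&\quad(1,\,J,\,0)/(J+1),\\
b=J+1:&\quad\bigl(1,\ 2J+1,\ (J+1)(2J+1)\bigr)/\bigl[(J+1)(2J+3)\bigr].
\end{aligned}
\label{eq:rows}
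\end{equation}
Assign the scores $(0,\kappa_0,\kappa_+)$ to the three charges, where
\begin{equation}
\kappa_0=\frac{J+1}{J}\,h\!\left(\frac1{J+1}\right),\qquad
\kappa_+=\frac{2J+3}{2J+1}\,s_J(1,J+1)-\frac{\kappa_0}{J+1}.
\label{eq:kappa}
\end{equation}
In each row of Eq.~(\ref{eq:rows}) the mean score equals the entropy of the row. The one-pion events therefore contribute exactly $\kappa_0f_0+\kappa_+f_+$ to $\mathcal E$, whatever the weights of the rows. The other events contribute nonnegative amounts. For $J=1$ the rows are $(1,0,0)$, $(1,1,0)/2$ and $(1,3,6)/10$, which gives Eq.~(\ref{eq:main}). In a single-pion sample $a$ is fixed, so $\rho_*$ has the same pion state as $\rho$. This proves optimality.

For $J=1$ the weights themselves are
\begin{equation}
w_{10}=f_--f_0+\tfrac13f_+,\qquad w_{11}=2f_0-f_+,\qquad w_{12}=\tfrac53f_+ .
\label{eq:w}
\end{equation}
Their positivity is an isospin inequality of the classical kind~\cite{LP}.

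The bound extends to inclusive spectra of any multiplicity. Divide a momentum window into cells $A_i$, and apply Eq.~(\ref{eq:main}) to each cell and its complement. Two pions have equal momenta with probability zero, so each pion is eventually alone in its cell as the cells shrink. Fatou's lemma gives
\begin{equation}
\liminf\sum_iE_D(A_i:\text{rest})\ \ge\ \frac1\sigma\int_{\rm window}dp_\pi
\left(2\,\frac{d\sigma_{\pi^0}}{dp_\pi}+\kappa\,\frac{d\sigma_{\pi^+}}{dp_\pi}\right),
\label{eq:spectrum}
\end{equation}
where $\sigma$ is the cross section of the sample. The carbon part of the $\pi^0$ spectrum fitted in~\cite{source} thus bounds the entanglement bin by bin, without a fit.

\emph{Isospin violation.} Processes that act on one side after the pion has left, such as photon emission by the remnant, are local isometries and do not change the entanglement. Coulomb effects and mass differences during the collision must be allowed for. They preserve $I_3$, which is fixed by charge, baryon number and strangeness.

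Consider a single-pion sample with $I_3=1$, and let $\epsilon$ be the probability that its total isospin differs from 1. With no other assumption,
\begin{equation}
E_D\ge g(f_0,\epsilon)\equiv2\left(\sqrt{f_0}-\sqrt{2\epsilon}\right)_+^2 ,
\label{eq:robust}
\end{equation}
where $x_+=\max(x,0)$. At $\epsilon=0$ this is the optimal value $2f_0$. The threshold $\epsilon=f_0/2$ is exact as well. Indeed, mix $\ket{\pi^0}\ket{1,1}$ with weight $f_0$ and $\ket{\pi^-}\ket{0,0}$ with weight $1-f_0$. This state is separable and has $\epsilon=f_0/2$.

To prove Eq.~(\ref{eq:robust}), measure $b$ and discard $M$ and $M'$. The unnormalized outcome $\rho_b$ is supported on the vectors $\ket{1,m}\ket{b,1-m}$, so $E_D\ge\sum_bC(\rho_b)$ by Eq.~(\ref{eq:C}). Let $y_b$ be its $\pi^0$ weight and $\epsilon_b$ its weight outside total isospin 1. The measurement commutes with total isospin, so $\sum y_b=f_0$ and $\sum\epsilon_b=\epsilon$. The function
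\[
g(y,\epsilon)=2\sup_{0<\lambda\le1}\left[(1-\lambda)y-2(\lambda^{-1}-1)\epsilon\right]
\]
is a supremum of linear functions and hence subadditive. It suffices to show $C(\rho_b)\ge g(y_b,\epsilon_b)$ for each $b$. The right side vanishes for $b=0$, where $y_b=0$, and for $b\ge3$, where $\epsilon_b\ge y_b$.

For $b=1$, normalize the state and drop the subscript. Let $\ket0$ and $\ket\chi$ be the neutral and charged basis vectors. Choose phases so that $\psi_\pm=(\ket\chi\pm\ket0)/\sqrt2$ have weights $1-\epsilon$ and $\epsilon$. We may assume $\epsilon<1/2$, since $g=0$ otherwise. Average the state with its image under $\ket0\leftrightarrow\ket\chi$. The result has diagonal $(\frac12,\frac12)$ and eigenvalues $(1-\epsilon,\epsilon)$, so convexity gives $C\ge1-h(\epsilon)$. The triangle inequality for $\sqrt\rho\,(\psi_+-\psi_-)$ gives $\sqrt{2y}\le\sqrt{1-\epsilon}+\sqrt\epsilon$. Hence
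\begin{equation}
g(y,\epsilon)\le\left(\sqrt{1-\epsilon}-\sqrt\epsilon\right)^2
=1-2\sqrt{\epsilon(1-\epsilon)}\le1-h(\epsilon)\le C,
\label{eq:qubit}
\end{equation}
where we used $h(\epsilon)\le2\sqrt{\epsilon(1-\epsilon)}$~\cite{Lin}.

For $b=2$, write $\psi_{12}=\sqrt{3/10}\,\ket0+\sqrt{7/10}\,\ket\chi$, with $\ket\chi$ now a unit vector in the charged subspace. Let $\Delta_0$ delete only the coherences between neutral and charged states. Since $S(\Delta\rho_2)\ge S(\Delta_0\rho_2)$, we have $C(\rho_2)\ge S(\rho_2\|\Delta_0\rho_2)$. Put $K=\op0+\sqrt{3/7}\,\op\chi$. The measurement with Kraus operators $K$ and $\sqrt{1-K^2}$ commutes with $\Delta_0$. By monotonicity of relative entropy, and dropping the nonnegative term of the second outcome,
\[
C(\rho_2)\ge S\bigl(K\rho_2K\,\|\,\Delta_0(K\rho_2K)\bigr).
\]
The right side is the function $C$ of a two-level state in the basis $\ket0,\ket\chi$. That state has neutral weight $y_2$. Its weight on $\psi_-$ is at most $\epsilon_2$, because $K\psi_-$ is orthogonal to $\psi_{12}$ and has norm less than one. As $g$ decreases with $\epsilon$, Eq.~(\ref{eq:qubit}) completes the proof.

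\emph{Hydrogen and the MINER$\nu$A data.} Events on hydrogen and on carbon differ in the baryon number of $B$, so their bounds add with the corresponding event fractions. Antineutrino scattering on a proton does not obey Eq.~(\ref{eq:hw}), but the neutron cross section compensates for this. Since the current commutes with $I^+$, the unnormalized $\pi N$ states for the two targets satisfy $\rho_n=I^+\rho_pI^-$. Also $I^+\ket{\pi^-p}=\ket{\pi^-n}$ and $I^+\ket{\pi^0n}=\sqrt2\,\ket{\pi^-n}$. Taking the trace fixes the real part $c$ of the off-diagonal element of the normalized isospin state for the proton target. Together with its $\pi^0$ weight $t$,
\begin{equation}
t=\frac{\sigma_{\pi^0n}}{\sigma_{\pi^0n}+\sigma_{\pi^-p}},\qquad
c=\frac{\sigma_{\pi^-n}-\sigma_{\pi^-p}-2\sigma_{\pi^0n}}{2\sqrt2\,(\sigma_{\pi^0n}+\sigma_{\pi^-p})}.
\end{equation}
At fixed diagonal, $C$ increases with the modulus of that element. Equation~(\ref{eq:C}) therefore gives
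\begin{equation}
E_D\ge h(t)-h\!\left(\tfrac12+\tfrac12\sqrt{(1-2t)^2+4c^2}\right).
\label{eq:H}
\end{equation}
Equality holds when the element is real and the remaining labels are uncorrelated. The three cross sections thus certify entanglement if and only if $c\ne0$.

MINER$\nu$A has published the isospin decomposition of these channels~\cite{Le}. In the usual parametrization,
\[
\sigma_{\pi^-n}:\sigma_{\pi^-p}:\sigma_{\pi^0n}=9:|1+2re^{i\phi}|^2:2|1-re^{i\phi}|^2,
\]
it finds $r=0.99\pm0.19$ and $\phi=93^\circ\pm7^\circ$. For equal numbers of protons and neutrons, Eq.~(\ref{eq:main}) becomes
\begin{equation}
E_D\ge2f_0=\frac{2(1+r^2-2r\cos\phi)}{3(2+r^2)}=0.47\pm0.08
\label{eq:number}
\end{equation}
per incoherent single-pion event. We added the two propagated errors linearly to allow for any correlation between them. Including $\pi^+$ events could only raise the bound, because $\kappa>0.47$. At the central value a separable state would need $\epsilon>0.11$, while $\epsilon=0.01$ still leaves $0.23$ ebit. For the proton alone the same input gives $c=-0.16\pm0.10$, which is not yet significant. The channel extraction in~\cite{Le} relies on a nuclear model, so Eq.~(\ref{eq:number}) is an estimate. Charge fractions measured on carbon within a common acceptance could be inserted in Eq.~(\ref{eq:main}) directly.

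\emph{Coherent scattering.} In $\bar\nu_\mu+{}^{12}{\rm C}\to\mu^++\pi^-+{}^{12}{\rm C}$ the remnant has $b=0$. This is the first row of Eq.~(\ref{eq:rows}), so the isospin state is a product and $\mathcal E=0$. Recoil may still entangle the momenta, but the separable state $\rho_*$ reproduces every measurement on the pion. This holds for any shape of the $\pi^-$ spectrum, including an exponential. The two reactions of~\cite{source} therefore do differ in the entanglement they require, and it is the pion charge that proves it.

\emph{The thermal component.} Thermal behavior does imply entanglement when it is a property of the pion state, charges included. Take $J=1$, let $A$ hold any number of pions, and suppose that
\begin{equation}
\rho_A=R\,\rho_{\rm hard}+(1-R)\,\tau .
\label{eq:two}
\end{equation}
The state $\rho_{\rm hard}$ is arbitrary. The state $\tau$ is isospin invariant, as is the Gibbs state of any isospin-symmetric Hamiltonian, interacting or not. Let $\tau_a$ be its probability of isospin $a$. We show that
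\begin{equation}
E_D\ge(1-R)\sum_a\tau_a\bar s(a),\qquad
\bar s(a)=\sum_{b=|a-1|}^{a+1}\frac{2b+1}{3(2a+1)}\,s_1(a,b),
\label{eq:thermal}
\end{equation}
and that this is optimal for every $\tau$ and $R$.

The difficulty is that Eq.~(\ref{eq:two}) need not come from a splitting of the weights $w_{ab}$ into nonnegative hard and thermal parts. We must exclude a negative contribution from $\rho_{\rm hard}$, and we do so by extending the nonnegative scores $(0,2,\kappa)$ to every multiplet.

Pions have integer $a$, and $a=0$ contributes nothing. Fix $a\ge1$, put $L=2a+1$ and $u=a+m\in\{0,\dots,2a\}$, and abbreviate $s_b=s_1(a,b)$. Equation~(\ref{eq:CG}) gives the distributions $q_b(u)$ as
\begin{equation}
q_{a-1}=\frac{3u(u-1)}{L(L-1)(L-2)},\quad
q_a=\frac{6u(L-u)}{L(L^2-1)},\quad
q_{a+1}=\frac{3(L-u)(L-u+1)}{L(L+1)(L+2)}.
\label{eq:q}
\end{equation}
With $\omega_b=(2b+1)/(3L)$, direct addition shows that
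\begin{equation}
\sum_b\omega_b\,q_b(u)=1/L .
\label{eq:flat}
\end{equation}

We seek scores $e_a(u)\ge0$ with $\sum_uq_b(u)e_a(u)=s_b$ for all three $b$. At $u=a$, $2a$ and $0$, the vector $(q_{a-1},q_a,q_{a+1})$ is a positive multiple of
\[
\Bigl(\theta,\,1,\,\frac{a+2}{2a+3}\Bigr),\qquad
\Bigl(a+1,\,1,\,\frac1{2a+3}\Bigr),\qquad(0,0,1),
\]
respectively, where $\theta=(a-1)/(2a-1)$. The last entries of the first two vectors are at most $3/5$. Scores supported on these three points therefore exist if
\begin{equation}
\theta s_a\le s_{a-1}\le(a+1)s_a,\qquad s_{a+1}\ge\tfrac35s_a .
\label{eq:cone}
\end{equation}
Indeed, the first two vectors then match $s_{a-1}$ and $s_a$ with nonnegative coefficients, and the third supplies what remains of $s_{a+1}$.

An entropy lies between $-\log\max q$ and the logarithm of the size of the support. Thus
\[
\log\frac L3\le s_{a-1}\le\log L,\qquad
\log\frac{2L}3\le s_a\le\log(2a),\qquad
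s_{a+1}\ge\log\frac{2a+3}3 .
\]
The first inequality in Eq.~(\ref{eq:cone}) follows from $(2a+1)/3\ge(2a)^\theta$. For $a=1,2,3$ this reads $1\ge1$, $(5/3)^3\ge4$ and $(7/3)^5\ge36$. For $a\ge4$ it follows from $\theta<1/2$ and $(2a+1)^2\ge18a$. The second inequality follows from $L\le(2L/3)^2$. The third follows from the weighted mean inequality,
\[
\frac{2a+3}{3}=\frac35\cdot\frac{10a}9+\frac25\cdot\frac52
\ge\left(\frac{3125}{2916}\right)^{1/5}(2a)^{3/5}\ge(2a)^{3/5}.
\]

Now let $P(a,u)=\sum_bw_{ab}q_b(u)$ be the probability of $(a,u)$ in $\rho_A$. By construction $\mathcal E=\sum_{a,u}e_a(u)P(a,u)$. Equation~(\ref{eq:two}) gives $P(a,u)\ge(1-R)\tau_a/L$, and Eq.~(\ref{eq:flat}) gives $\sum_ue_a(u)/L=\bar s(a)$. Since the scores are nonnegative, Eq.~(\ref{eq:thermal}) follows.

For equality, take Eq.~(\ref{eq:star}) with $w_{ab}=\tau_a\omega_b$ and with $\xi^A_{ab}$ the conditional state of $\tau$ on $M_a$. Its pion state is $\tau$, by Eq.~(\ref{eq:flat}). Mix it, with weights $1-R$ and $R$, with a product state in which $A$ is empty.

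For a single-pion sample the bound is $1.053\,(1-R)$. For an ideal Bose gas of mean pion number $N$, at any temperature and with any set of modes, it implies
\begin{equation}
E_D\ge(1-R)\,\log\frac{1+\sqrt{1+4N/3}}2 .
\label{eq:gas}
\end{equation}
To see this, sum the squares in Eq.~(\ref{eq:q}):
\[
\sum_{b,u}\omega_bq_b(u)^2=\frac{3L^2-6L+1}{5L^2(L-1)}+\frac{2(L^2+1)}{5L(L^2-1)}+\frac{3L^2+6L+1}{5L^2(L+1)}=\frac8{5L}.
\]
Jensen's inequality gives $\bar s(a)\ge\log(5L/8)$. Hence $\bar s(a)\ge\log[(1+L)/2]$ for $a\ge2$. The values $\bar s(0)=0$ and $\bar s(1)=1.053\ldots$ obey the same bound.

In an invariant state the mean of $1/L$ is the probability of zero net charge. If the modes have occupations $n_k$ for each charge, then $N=3\sum_kn_k$ and
\[
\Bigl\langle\frac1L\Bigr\rangle_\tau
=\int_0^{2\pi}\!\frac{d\varphi}{2\pi}\prod_k\frac1{1+4n_k(1+n_k)\sin^2\frac\varphi2}
\le\int_0^{2\pi}\!\frac{d\varphi/2\pi}{1+\frac{4N}3\sin^2\frac\varphi2}
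=\frac1{\sqrt{1+4N/3}} .
\]
The function $\log[(1+1/y)/2]$ is convex and decreasing, which proves Eq.~(\ref{eq:gas}). Conversely, $\bar s(a)\le\log L$ and $\langle L^2\rangle_\tau=1+24\sum_kn_k(1+n_k)$. For bounded occupations the optimal bound is therefore $(1-R)[\frac12\log N+O(1)]$. The growth known for singlets~\cite{LT,Li,MMIS,Zeng,MAG} thus survives both the isospin of the current and an arbitrary hard component.

The weight $R$ in Eq.~(\ref{eq:two}) refers to all three charges, so the value fitted to the $\pi^0$ spectrum in~\cite{source} cannot be substituted for it. One may also wish to allow an isospin chemical potential. In a single-pion sample the thermal yields are then in the ratio $1:z:z^2$, and Eq.~(\ref{eq:main}) gives
\[
E_D\ge(1-R)\,\frac{2z+\kappa z^2}{1+z+z^2}.
\]
For $R<1$ this is positive at every $z>0$. By Eq.~(\ref{eq:w}) it is optimal for $z\le2$.

\emph{The probed region of the proton.} The same method applies to the division of the initial nucleon considered in~\cite{KL,source}. We now use the neutrino orientation, in which the proton obeys Eq.~(\ref{eq:hw}) with $J=1/2$. We describe the proton in a light-front Fock space with an isospin-symmetric cutoff. Let $A$ be any set of parton modes closed under isospin.

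The operator $I_A^+$ is the vector weak charge seen by a $W^+$ confined to $A$. It preserves $a$ and $b$, so $\langle I_A^-I_A^+\rangle=\sum w_{ab}\|I_A^+\psi_{ab}\|^2$. By Eq.~(\ref{eq:CG}), $I_A^+\psi_{ab}$ vanishes exactly when $n=0$. Therefore
\begin{equation}
\langle I_A^-I_A^+\rangle>0\quad\Longleftrightarrow\quad\mathcal E>0 .
\end{equation}
A part of the proton responds to this charge only if it is entangled with the rest. The response vanishes when $A$ is the whole proton.

For a quantitative bound, select the configurations in which $A$ holds exactly one light quark or antiquark, so that $a=1/2$. The remnant has $b=0$ or $b=1$, as in Nachtmann's positivity argument~\cite{Nachtmann}. A $d$ or $\bar u$ never occurs for $b=0$. For $b=1$ it occurs with probability $2/3$, and $s_{1/2}(\frac12,1)=h(\frac13)$. Hence $E_D\ge\frac32h(\frac13)\,f_{d+\bar u}$, where $f_{d+\bar u}$ is the probability of such a configuration with a $d$ or $\bar u$. Summing over shrinking cells in Bjorken $x$, as in Eq.~(\ref{eq:spectrum}), gives
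\begin{equation}
\liminf\sum_iE_D(A_i:\text{rest})\ \ge\ \tfrac32h(\tfrac13)\int_{x_1}^{x_2}(d+\bar u)\,dx
=\tfrac34h(\tfrac13)\int_{x_1}^{x_2}\frac{dx}x\,F_2^{\nu p}(x).
\label{eq:F2}
\end{equation}
The last step uses the leading-order light-flavor relation $F_2^{\nu p}=2x(d+\bar u)$. Unlike the bounds on outgoing pions, this one depends on the scale and scheme that define the partons. Table~\ref{tab} collects the coefficients.

\begin{table}[htbp]
\centering
\caption{Lower bounds on $E_D$ in ebits, from Eqs.~(\ref{eq:kappa}), (\ref{eq:thermal}) and (\ref{eq:F2}). Decimals are rounded down.}
\label{tab}
\begin{tabular}{@{}lcl@{}}
\toprule
System & $J$ & Bound\\
\midrule
$\bar\nu_\mu+({}^2{\rm H},{}^{12}{\rm C},{}^{16}{\rm O})\to\mu^+\pi X$ & $1$ & $2f_0+1.159f_+$\\
$\bar\nu_\mu+n\to\mu^+\pi X$ & $3/2$ & $1.618f_0+1.091f_+$\\
$\bar\nu_\mu+{}^{40}{\rm Ar}\to\mu^+\pi X$ & $3$ & $1.081f_0+0.867f_+$\\
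$\bar\nu_\mu+{}^{12}{\rm C}\to\mu^+\pi^-\,{}^{12}{\rm C}$ & $1$ & $0$\\
One pion with thermal weight $1-R$ & $1$ & $1.053\,(1-R)$\\
Probed region of a proton & $1/2$ & $1.377f_{d+\bar u}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

Entanglement in charged-current pion production had been inferred from the shape of a spectrum. We have shown that isospin requires it whenever neutral pions are produced on carbon, and that its exact minimum in single-pion events is linear in the yields. The minimum is zero for coherent scattering. For incoherent production, published data put it near half an ebit, and explaining the central $\pi^0$ fraction without entanglement would take isospin violation in more than a tenth of the events. A thermal component of the pion state also forces entanglement, in the optimal amount given by Eq.~(\ref{eq:thermal}).

These are inferences within quantum theory, and they are not Bell tests. They do not show that entanglement causes the exponential shape, since a $\pi^0$ in the hard tail certifies as much as a soft one. The bounds can be sharpened experimentally by measuring the three pion charges within one acceptance on carbon, oxygen or argon. More precise hydrogen and deuterium data would decide, through Eq.~(\ref{eq:H}), whether the cross sections also certify entanglement on a free proton.

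\end{document}
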